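\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathscr M}

\title{Limit theorems for spectra of random matrices with independent entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we consider Wigner matrices and sample covariance matrices with i.i.d.\ real entries whose law depends on the dimension in an arbitrary way. Their eigenvalue distributions are shown to converge if and only if the symmetrized row sums converge in law, and the possible limits are put in bijection with the symmetric infinitely divisible laws. In particular, all domains of attraction are determined, which yields the converse of the theorem of Ben Arous and Guionnet on heavy-tailed matrices. Convergence to the semicircle law is also characterized for arbitrary infinitesimal arrays of independent symmetric entries. No moment assumption is made anywhere.
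\end{abstract}

\maketitle

\section{Introduction}
The aim of this paper is to decide exactly when the eigenvalue distribution of a large random matrix with i.i.d.\ entries converges. The answer takes the form of a transfer principle: the question is equivalent to a classical one about sums of independent random variables.

For sums the theory is complete. The limits of infinitesimal triangular arrays are the infinitely divisible laws, and there are necessary and sufficient conditions for convergence to each of them \cite{GK}. The same conditions govern free convolution \cite{BP}\cite{CG}. Hasebe, Huang and Wang \cite{HHW} proved that they also govern bi-free convolution in the plane. Their method is to show that each small summand enters a suitable analytic transform linearly, so that the transform of the sum is asymptotically an integral against the accumulated law of the summands. Compactness and an inversion formula then recover the classical L\'evy-Hin\v cin parameters from the noncommutative limit.

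For random matrices, sufficient conditions are well developed. Beyond the laws of Wigner and Marchenko-Pastur, limits have been found for sparse matrices \cite{KSV}, for entries with exploding moments \cite{Zak}\cite{BC}, and for entries with regularly varying tails \cite{BG}\cite{BDG}\cite{BCC}. Jung \cite{Jung} unified the Wigner cases by proving convergence of the spectrum when the row sums converge in law; see also \cite{Girko}. As far as we know, necessary conditions have been obtained only for the two classical limits, and under additional hypotheses. For centered entries of equal variance, the Lindeberg condition of Pastur \cite{Pastur} is necessary for the semicircle law \cite{Girko}. Chin \cite{Chin} characterized the semicircle law for unequal variances, assuming a condition of Lindeberg type, and Yaskov \cite{Yaskov} characterized the Marchenko-Pastur law for isotropic columns.

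The problem studied here is the general one. Let $\nu_N$ be any probability measures on $\R$, and let $W_N$ be the symmetric $N\times N$ matrix whose entries on and above the diagonal are independent with law $\nu_N$. We ask when the measures
\begin{equation}\label{question}
\frac1N\sum_{i=1}^N\delta_{\lambda_i(W_N)}
\end{equation}
converge weakly to a probability measure. We prove that this happens if and only if the sequence
\[(\nu_N*\check\nu_N)^{*N}\]
converges weakly, where $\check\nu_N$ is the reflection of $\nu_N$, and that the two limits determine each other. The same criterion holds for sample covariance matrices, see Theorem \ref{main}. For a fixed entry law it follows that a nontrivial limit exists under some scaling only if the tail is regularly varying of index $-\alpha\in(-2,0)$ or the law is attracted to the normal law.

We follow the scheme of \cite{HHW}, with the matrix regarded as the sum of its entries and the logarithm of a determinant as the transform. The difficulty is the inversion. The limit laws are not explicit, and they need not have moments, or be determined by their moments when these exist. An entry still acts linearly on the transform, but the result is evaluated at a random point. We therefore have to invert an average of composition operators on a half-plane. This is done modulo exponentially decaying functions, where the average turns out to be close to the identity. Working modulo such functions is an idea from Simon's local uniqueness theorem in inverse spectral theory \cite{Simon}, and the Poisson interpolation that we use is familiar from diluted spin glasses \cite{FL}.

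Section 2 collects the basic tools. The limit laws are constructed in Section 3, whose content is essentially known. Section 4 contains the linearization and the inversion, from which the transfer principle is derived in Section 5. Domains of attraction are determined in Section 6, and Section 7 treats the semicircle law for arrays with no homogeneity.

\section{Preliminaries}
We first recall the classical limit theory in the form needed below. The index $N$ runs through an arbitrary infinite set of positive integers, so that every statement also applies to subsequences. Weak convergence is denoted by $\Rightarrow$.

Let $\M$ be the set of finite positive Borel measures on $[0,\infty)$ with the weak topology. A real random variable $x$ defines $\rho[x]\in\M$ by
\[\rho[x](B)=\E\Big[\frac{x^2}{1+x^2};\;x^2\in B\Big].\]
For $\rho\in\M$, let $\nu_\rho$ be the law with characteristic function
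\[\widehat{\nu_\rho}(u)=\exp\Big[-\int(1-\cos u\sqrt\xi)\,\frac{1+\xi}{\xi}\,d\rho(\xi)\Big].\]
Here and below integrands are defined at $\xi=0$ by continuity. An array $\{x_{Nj}\}$ is \emph{infinitesimal} if $\max_j\PP(|x_{Nj}|>\delta)\to0$ for every $\delta>0$. The following is the symmetric case of the classical theorems in \cite[Chapters 3 and 4]{GK}.

\begin{prop}\label{classical}
The map $\rho\mapsto\nu_\rho$ is a homeomorphism from $\M$ onto the set of symmetric infinitely divisible laws. For an infinitesimal array of symmetric variables, independent for each $N$, the sums $\sum_jx_{Nj}$ converge in law if and only if $\sum_j\rho[x_{Nj}]\Rightarrow\rho$ for some $\rho\in\M$. The limit is then $\nu_\rho$.
\end{prop}

For $K\geq1$ put
\[e_K(\rho)=\int\Big(1\wedge\frac\xi K\Big)\frac{1+\xi}{\xi}\,d\rho(\xi),\]
so that $e_K(\rho[x])=\E[1\wedge(x^2/K)]$. The integrand lies between $1/K$ and $2$, is at least $1$ on $[K,\infty)$, and tends to zero locally uniformly as $K\to\infty$. Hence a sequence $\{\rho_N\}$ is relatively compact in $\M$ if and only if
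\begin{equation}\label{compact}
\lim_{K\to\infty}\limsup_{N\to\infty}e_K(\rho_N)=0.
\end{equation}

Let $\chi(x)=\max\{-1,\min\{1,x\}\}$. A \emph{center} of a random variable $x$ is a number $c$ with $\E\chi(x-c)=0$. One exists by continuity, and for symmetric $x$ we take $c=0$. An independent copy of $x$ is denoted by $x'$.

\begin{lem}\label{center}
Let $c_N$ be a center of $x_N$. If $\{N\rho[x_N-x_N']\}$ is relatively compact, then so is the sequence $\rho_N=N\rho[x_N-c_N]$, and for every $u\in\R$,
\[\big|\E e^{iux_N}\big|^N-\widehat{\nu_{\rho_N}}(u)\to0.\]
\end{lem}

\begin{proof}
Let $m_N$ be a median of $x_N$. Since $\PP(|x_N-m_N|>t)\leq2\PP(|x_N-x_N'|>t)$, the measures $N\rho[x_N-m_N]$ satisfy \eqref{compact}. In particular $\E\chi(x_N-m_N)^2=O(1/N)$, so $\E\chi(x_N-m_N)=O(N^{-1/2})$. The function $c\mapsto\E\chi(x_N-c)$ is nonincreasing, and for large $N$ it decreases at rate at least $1/2$ on $|c-m_N|\leq1/2$. Thus $c_N-m_N=O(N^{-1/2})$, and \eqref{compact} for $\rho_N$ follows from
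\[e_K(\rho_N)\leq2e_K(N\rho[x_N-m_N])+2N(c_N-m_N)^2/K.\]
With $z_N=x_N-c_N$ we have
\begin{equation}\label{charf}
1-\E e^{iuz_N}=\E(1-\cos uz_N)-i\E\big(\sin uz_N-u\chi(z_N)\big),
\end{equation}
and both terms are $O(1/N)$. Therefore $N\log|\E e^{iux_N}|=-N\E(1-\cos uz_N)+O(1/N)$, which is the second assertion.
\end{proof}

We turn to matrices. For a real symmetric $n\times n$ matrix $A$, let $\mu_A$ be its empirical eigenvalue distribution. The rank inequality and Weyl's inequality \cite[Appendix A]{BS} state that
\begin{gather}
\sup_{t}\big|\mu_A((-\infty,t])-\mu_B((-\infty,t])\big|\leq\frac{\operatorname{rank}(A-B)}n,\label{rank}\\
\mu_{A+B}(|x|>s+t)\leq\mu_A(|x|>s)+\mu_B(|x|>t).\label{weyl}
\end{gather}
From now on $A_N=(a_{ij})$ and $B_N=(b_{ij})$ denote real symmetric random matrices of size $n\geq N$ with independent entries on and above the diagonal. We write $\bar\mu_{A}=\E\mu_{A}$. By \eqref{rank} and the bounded differences inequality applied row by row, $\mu_{A_N}((-\infty,t])$ deviates from its mean by more than $\epsilon$ with probability at most $2e^{-n\epsilon^2/2}$. So weak convergence of $\mu_{A_N}$ almost surely, in probability and in the mean are equivalent, and we work with $\bar\mu_{A_N}$.

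Suppose that the entries of $A$ have symmetric laws. A \emph{thinning} of $A$ is a symmetric matrix obtained by replacing some entries with zero, where the decision about $a_{ij}$ depends only on $i$, $j$, $|a_{ij}|$ and an independent coin attached to that entry.

\begin{lem}\label{thin}
If $B$ is a thinning of $A$, then $\bar\mu_B(|x|>t)\leq2\bar\mu_A(|x|>t)$ for all $t>0$.
\end{lem}

\begin{proof}
The matrix $2B-A$ is obtained from $A$ by reversing the signs of the deleted entries, so it has the same law as $A$. Apply \eqref{weyl} to $2B=A+(2B-A)$.
\end{proof}

\section{Limit laws and their L\'evy-Hin\v cin parameters}
In this section a spectral law is attached to every $\rho\in\M$. The argument is the method of moments as in \cite{Zak}, followed by a truncation; compare \cite{Jung}. We include it because we need one statement covering the following three ensembles. Each comes with a ratio $y>0$ and a \emph{characteristic} $\rho_N\in\M$.

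\begin{cond}\label{models}
The sequence $\{A_N\}$ is of one of the following types.
\begin{enumerate}[\quad(I)]
\item $A_N=W_N$ has size $N$, and its entries are distributed as a variable $x_N$ with center $c_N$. Here $y=1$ and $\rho_N=N\rho[x_N-c_N]$.
\item $A_N=\left(\begin{smallmatrix}0&X_N\\X_N^T&0\end{smallmatrix}\right)$, where $X_N$ is an $N\times p$ matrix of independent copies of $x_N$ and $p/N\to y\in(0,\infty)$. Again $\rho_N=N\rho[x_N-c_N]$.
\item $A_N$ has size $N$, its entries have symmetric laws and form an infinitesimal array, and $\rho_N=\sum_j\rho[a_{ij}]$ does not depend on $i$. Here $y=1$.
\end{enumerate}
\end{cond}

In type (II) the measure $\mu_{A_N}$ is symmetric, and its image under $x\mapsto x^2$ is
\[\frac{2N\mu_{X_NX_N^T}+(p-N)\delta_0}{N+p}.\]
So it converges if and only if $\mu_{X_NX_N^T}$ does. Type (III) allows periodic band matrices and weighted regular graphs of growing degree.

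\begin{lem}\label{moments}
Suppose that the entries of $B_N$ are centered and uniformly bounded, that $\max_{i,j}\E b_{ij}^2\to0$, and that $\max_i\sum_j\E b_{ij}^2$ is bounded. Then the $k$-th moment of $\bar\mu_{B_N}$ is bounded in $N$ and equals
\begin{equation}\label{trees}
\sum_{T}\frac1n\sum_{\ell}\prod_{e=\{u,v\}}\E b_{\ell(u)\ell(v)}^{2l_e}+o(1).
\end{equation}
Here $T$ runs over the closed walks of length $k$ whose graph is a tree, up to renaming of vertices, $2l_e$ is the number of crossings of the edge $e$, and $\ell$ runs over all maps from the vertices of the tree to $\{1,\dots,n\}$.
\end{lem}

\begin{proof}
Expand $n^{-1}\E\operatorname{Tr}B_N^k$ over closed walks. A walk contributes only if each edge of its graph, loops included, is crossed at least twice. An edge $\{i,j\}$ then gives a factor $O(\E b_{ij}^2)$. For any connected multigraph, the normalized sum over labelings of a product of such factors is bounded, as is seen by summing along a spanning tree from the leaves. The sum is $o(1)$ if some edge lies outside the spanning tree. Thus only trees remain. The labelings need not be injective, since gluing two vertices of a tree creates a cycle.
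\end{proof}

\begin{thm}\label{direct}
For each $y>0$ there is a continuous map $\Lambda_y$ from $\M$ to the probability measures on $\R$ with the following property. If $\{A_N\}$ satisfies {\normalfont Condition \ref{models}} and $\rho_N\Rightarrow\rho$, then $\bar\mu_{A_N}\Rightarrow\Lambda_y(\rho)$.
\end{thm}

\begin{proof}
In types (I) and (II), subtracting a constant from $x_N$ is a perturbation of rank at most two, so we may assume $c_N=0$. Take $K>1$ with $\rho(\{K\})=0$ and delete the entries with $a_{ij}^2>K$. In types (I) and (II) the truncated variable has mean $O(1/N)$, because $\E\chi(x_N)=0$ and $\PP(|x_N|>1)=O(1/N)$. We subtract this mean as well. Call the resulting matrix $B_N$. By \eqref{rank}, the distribution functions of $\bar\mu_{A_N}$ and $\bar\mu_{B_N}$ differ by at most
\begin{equation}\label{trunc}
C_y\,\rho((K,\infty))+o(1).
\end{equation}

Lemma \ref{moments} applies to $B_N$. Put $\kappa_l=\int_{[0,K]}\xi^{l-1}(1+\xi)\,d\rho$. The sum $\sum_j\E b_{ij}^{2l}$ tends to $y\kappa_l$ for the first $N$ rows in type (II), and to $\kappa_l$ in all other cases, uniformly in $i$. Summing \eqref{trees} from the leaves, we find that each moment converges to a limit depending only on $y$ and $\{\kappa_l\}$. For $y=1$ this limit is $\sum_T\prod_e\kappa_{l_e}$ in all three types. There are at most $(k+1)^{2k}$ walks $T$ of length $2k$, and each contributes at most $C^k$, so Carleman's condition holds. Hence $\bar\mu_{B_N}$ converges to a law depending only on $y$, $\rho$ and $K$. Letting $K\to\infty$ in \eqref{trunc} shows that $\bar\mu_{A_N}$ converges to a law $\Lambda_y(\rho)$ depending only on $y$ and $\rho$.

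By Proposition \ref{classical}, entries with law $\nu_{\rho/N}$ give $\rho_N\Rightarrow\rho$. So $\Lambda_y$ is defined on all of $\M$. To prove continuity, fix metrics for the weak topologies and let $\rho^{k}\Rightarrow\rho$. Choose $N_1<N_2<\cdots$ so that the ensemble of type (II) with entry law $\nu_{\rho^k/N_k}$ has characteristic within $1/k$ of $\rho^k$ and mean spectral law within $1/k$ of $\Lambda_y(\rho^k)$. The first part, applied along $\{N_k\}$, gives $\Lambda_y(\rho^k)\Rightarrow\Lambda_y(\rho)$.
\end{proof}

\begin{exam}\label{examples}
(1) $\Lambda_y(0)=\delta_0$. If $\rho=\sigma^2\delta_0$, then $\nu_\rho$ is normal and $\Lambda_1(\rho)$ is the semicircle law of variance $\sigma^2$. The corresponding limit of $\mu_{X_NX_N^T}$ is a Marchenko-Pastur law.

(2) If $\nu_\rho$ is stable of index $\alpha<2$, we obtain the heavy-tailed laws of \cite{BG} and \cite{BDG}, up to dilation.

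(3) If $\nu_\rho$ is compound Poisson, then $\Lambda_1(\rho)$ is the limiting spectral law of a weighted Erd\H os-R\'enyi graph of bounded mean degree.
\end{exam}

\section{Asymptotic behavior of determinants and uniqueness of the parameter}
The goal of this section is to prove that $\Lambda_y$ is injective. Let $\HH=\{w\in\mathbb C:\Re w>0\}$. For $\rho\in\M$ define
\[\psi_\rho(s)=\int(1-e^{-s\xi})\frac{1+\xi}{\xi}\,d\rho(\xi),\qquad s\geq0.\]
This function is continuous and $O(1+s)$. Its Laplace transform is
\[F_\rho(w)=\int_0^\infty e^{-ws}\psi_\rho(s)\,ds=\int\frac{1+\xi}{w(w+\xi)}\,d\rho(\xi),\qquad w\in\HH.\]
For $K\geq1$, let $\Phi_K$ be the set of holomorphic functions $\varphi$ on $\HH$ such that
\begin{equation}\label{PhiK}
\Re\varphi(w)\geq\Re w\qquad\text{and}\qquad|\varphi(w)-w|\leq2K+\frac{K^2}{|w|}.
\end{equation}
Each $\Phi_K$ is compact for locally uniform convergence. We put $\Phi=\bigcup_K\Phi_K$.

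The first lemma describes the effect of one entry on a determinant.

\begin{lem}\label{entry}
Let $X$ be a real $N\times p$ matrix, and put
\[S_i(w)=\big[(w+XX^T)^{-1}\big]_{ii},\qquad\widetilde S_j(w)=\big[(w+X^TX)^{-1}\big]_{jj},\qquad\varphi_{ij}=\frac1{wS_i\widetilde S_j}.\]
\begin{enumerate}[\quad(1)]
\item If row $i$ and column $j$ of $X$ have squared norms at most $K$, then $\varphi_{ij}\in\Phi_K$.
\item Let $Z$ be obtained by adding $a\in\R$ to the $(i,j)$ entry of $X$. For real $w>a^2$,
\[\Big|\log\frac{\det(w+ZZ^T)}{\det(w+XX^T)}-\log\Big(1+\frac{a^2}{\varphi_{ij}(w)}\Big)\Big|\leq4|aq_{ij}|,\]
where $q=(w+XX^T)^{-1}X$. Moreover, $(Np)^{-1}\sum_{i,j}|q_{ij}|\leq(4wp)^{-1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b$ be row $i$ and let $X_0$ be $X$ with that row removed. The Schur complement formula gives $1/S_i=w+Y$, where
\[Y(w)=\big\langle w(w+X_0^TX_0)^{-1}b,b\big\rangle.\]
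Thus $|Y|\leq K$ on $\HH$. Similarly $1/\widetilde S_j=w+\widetilde Y$ with $|\widetilde Y|\leq K$. Since $\varphi_{ij}=w+Y+\widetilde Y+Y\widetilde Y/w$, the second inequality in \eqref{PhiK} holds.

The numbers $S_i(w)$ and $\widetilde S_j(w)$ are averages of $1/(w+t)$ over $t\geq0$, so their arguments lie between $0$ and $-\arg w$. Hence $|\arg\varphi_{ij}(w)|\leq|\arg w|$, and $\varphi_{ij}$ maps $\HH$ into itself. As $\varphi_{ij}(w)/w\to1$ at infinity, the Herglotz representation gives $\Re\varphi_{ij}(w)\geq\Re w$. This proves (1).

For (2), let $G$ be the resolvent of $\left(\begin{smallmatrix}0&X\\X^T&0\end{smallmatrix}\right)$ at $z=\sqrt{-w}$. Its $2\times2$ block at the indices $i$ and $N+j$ has diagonal entries $-zS_i$, $-z\widetilde S_j$ and off-diagonal entries $-q_{ij}$. The formula for the determinant of a rank two perturbation yields
\[\frac{\det(w+ZZ^T)}{\det(w+XX^T)}=(1+aq_{ij})^2+\frac{a^2}{\varphi_{ij}(w)}.\]
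We have $\varphi_{ij}(w)>0$ and $\|q\|\leq1/(2\sqrt w)$, so $|aq_{ij}|\leq1/2$. The error in (2) is therefore at most $2|\log(1+aq_{ij})|\leq4|aq_{ij}|$. The last assertion follows from $\sum q_{ij}^2\leq N/(4w)$ and the Cauchy-Schwarz inequality.
\end{proof}

Adding up these effects gives the linearization. It plays the role that \cite[Lemma 4.3]{HHW} plays for bi-free convolution.

\begin{prop}\label{linear}
For $\rho_0,\rho_1\in\M$ and $y>0$ there is a probability measure $P$ on $\Phi$ such that, for all $w\in\HH$,
\begin{equation}\label{lin}
\int_\R\frac{d(\Lambda_y(\rho_0)-\Lambda_y(\rho_1))(x)}{w+x^2}=\frac{2y}{1+y}\int_\Phi\varphi'(w)\,(F_{\rho_1}-F_{\rho_0})(\varphi(w))\,dP(\varphi).
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\rho_0$ and $\rho_1$ are supported on a finite set $\Xi\subset(0,\infty)$. For $\tau\in[0,1]$ put $\rho_\tau=(1-\tau)\rho_0+\tau\rho_1$ and $\Pi_\tau=\frac{1+\xi}\xi\rho_\tau$. Let $p/N\to y$, and let $X^\tau$ be an $N\times p$ matrix with independent entries of law $\nu_{\rho_\tau/N}$. Each entry can be written as
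\[\sum_{\xi\in\Xi}\sqrt\xi\,(n_\xi^+-n_\xi^-),\]
with independent Poisson variables $n_\xi^\pm$ of mean $\Pi_\tau(\{\xi\})/(2N)$. Let $P_N$ be the law of the function $\varphi_{ij}$ of $X^\tau$ when $\tau$, $i$ and $j$ are chosen uniformly.

Treating the jumps with $\xi>K$ and $\xi\leq K$ separately, we see that an entry $x$ satisfies $\E[1\wedge(x^2/K)]\leq e_K(\rho_\tau)/N$. By Markov's inequality and Lemma \ref{entry}(1),
\begin{equation}\label{Ptight}
P_N(\Phi\setminus\Phi_K)\leq(1+p/N)\,e_K(\rho_0+\rho_1).
\end{equation}
So a subsequence of $\{P_N\}$ converges to a probability measure $P$ on $\Phi$, which obeys the same bound with $1+y$ in place of $1+p/N$.

Fix a real $w>\max\Xi$, and let
\[U_N(\tau)=\int\log(w+x^2)\,d\bar\mu_{A^\tau}(x),\]
where $A^\tau$ is the matrix of type (II) built from $X^\tau$. Up to an additive constant, $U_N(\tau)$ equals $\frac2{N+p}\E\log\det(w+X^\tau X^{\tau T})$. For a Poisson variable $n$ of mean $m$ one has $\frac d{dm}\E f(n)=\E[f(n+1)-f(n)]$. Applying this to every Poisson variable and using Lemma \ref{entry}(2), we obtain
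\[U_N(1)-U_N(0)=\frac{2p}{N+p}\int_\Phi L(\varphi(w))\,dP_N(\varphi)+O(p^{-1/2}),\]
where $L(\zeta)=\int\log(1+\xi/\zeta)\,d(\Pi_1-\Pi_0)(\xi)$. The function $\varphi\mapsto L(\varphi(w))$ is bounded and continuous. The second moments of $\bar\mu_{A^0}$ and $\bar\mu_{A^1}$ are bounded, so Theorem \ref{direct} gives
\[\int\log(w+x^2)\,d(\Lambda_y(\rho_1)-\Lambda_y(\rho_0))(x)=\frac{2y}{1+y}\int_\Phi L(\varphi(w))\,dP(\varphi).\]
Both sides are holomorphic on $\HH$, so they agree there. Since $L'=F_{\rho_0}-F_{\rho_1}$, differentiation yields \eqref{lin}.

In general, choose finitely supported measures $\rho_0^k\Rightarrow\rho_0$ and $\rho_1^k\Rightarrow\rho_1$ on $(0,\infty)$. By \eqref{compact} and \eqref{Ptight}, the corresponding measures $P^k$ have a limit point $P$ carried by $\Phi$. The left side of \eqref{lin} converges by the continuity of $\Lambda_y$. For fixed $w$, the integrands on the right converge uniformly on each $\Phi_K$. They are also uniformly bounded on $\Phi$, because
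\[|\varphi'(w)|\leq\frac{\Re\varphi(w)}{\Re w}\qquad\text{and}\qquad|F_\rho(\zeta)|\leq\frac{\rho([0,\infty))}{|\zeta|}\max\Big\{1,\frac1{\Re\zeta}\Big\},\]
the first inequality being the Schwarz-Pick lemma. Hence \eqref{lin} passes to the limit.
\end{proof}

The measure $P$ depends on $\rho_0$ and $\rho_1$ in a way that we do not control. The inversion lemma therefore has to hold for every $P$.

\begin{lem}\label{inversion}
Let $P$ be a probability measure on $\Phi$. Let $F$ be the Laplace transform of a continuous function $\psi$ on $[0,\infty)$ with $\psi(s)=O(1+s)$. If
\[\int_\Phi\varphi'(w)F(\varphi(w))\,dP(\varphi)=0,\qquad w\in\HH,\]
then $\psi$ vanishes on $[0,t]$ for some $t>0$.
\end{lem}

\begin{proof}
Fix a Schwartz function $h$ on $\R$ such that $\hat h(s)=\int e^{-isv}h(v)\,dv$ equals $1$ on $[-1,1]$. Choose $K\geq1$, and then $t\in(0,1/K]$, so that
\begin{equation}\label{choice}
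P(\Phi\setminus\Phi_K)\leq\tfrac18\qquad\text{and}\qquad3Kt\,(\|h\|_1+\|h'\|_1)\leq\tfrac14.
\end{equation}
Let $\Omega=\{\Re w>2/t\}$, and let $\mathcal B$ be the space of holomorphic functions on $\Omega$ with
\[\|G\|=\sup_{w\in\Omega}(\Re w-2/t)\,|G(w)|<\infty.\]
Then $F\in\mathcal B$. Every $\varphi\in\Phi$ maps $\Omega$ into itself. By the Schwarz-Pick lemma for $\Omega$, the operator $T_\varphi G=\varphi'\cdot(G\circ\varphi)$ is a contraction of $\mathcal B$.

We next introduce the subspace to be factored out. For $G\in\mathcal B$ and $g\in C_c^\infty(\R)$ put
\[\langle G,g\rangle=\frac1{2\pi i}\int_{\Re w=c}G(w)\Big(\int_\R e^{sw}g(s)\,ds\Big)dw.\]
This does not depend on $c>2/t$ and is continuous in $G$. Letting $c\to\infty$ shows that it vanishes when $g$ is supported in $(-\infty,0)$. Fourier inversion gives $\langle F,g\rangle=\int_0^\infty\psi g\,ds$. Let $\mathcal N$ consist of those $G\in\mathcal B$ for which $\langle G,g\rangle=0$ whenever $g$ is supported in $(-\infty,t)$. For $G\in\mathcal B$ we have
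\begin{equation}\label{PW}
G\in\mathcal N\quad\Longleftrightarrow\quad e^{tw}G(w)\text{ is bounded on }\{\Re w\geq3/t\}.
\end{equation}
The implication from right to left follows by letting $c\to\infty$. For the converse we use the Paley-Wiener theorem for $H^\infty$: a bounded function on a line whose distributional spectrum lies in a half-line is the boundary function of a bounded holomorphic function on the corresponding half-plane. Applied to $e^{tw}G(w)$ on $\Re w=3/t$, it gives a bounded holomorphic $H$ on $\Re w>3/t$. The bounded functions $e^{-tw}H$ and $G$ have the same boundary values, so they coincide.

If $\varphi\in\Phi$, then $\varphi'$ is bounded on $\Omega$ by \eqref{PhiK} and Cauchy's estimate, and $\Re\varphi(w)\geq\Re w$. Thus $T_\varphi\mathcal N\subset\mathcal N$ by \eqref{PW}. By Fubini's theorem, the pointwise integral $\int_ET_\varphi G\,dP$ also belongs to $\mathcal N$ for every $G\in\mathcal N$ and every Borel set $E\subset\Phi$.

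Modulo $\mathcal N$, every function has a small derivative. Indeed, for $G\in\mathcal B$ put
\[G_1(w)=\int_\R G(w+iv)\,t\,h(tv)\,dv.\]
Then $\|G_1\|\leq\|h\|_1\|G\|$, and integration by parts gives $\|G_1'\|\leq t\|h'\|_1\|G\|$. Moreover,
\[\langle G-G_1,g\rangle=\big\langle G,(1-\hat h(\cdot/t))g\big\rangle.\]
If $g$ is supported in $(-\infty,t)$, the test function on the right is supported in $(-\infty,-t]$. Hence $G-G_1\in\mathcal N$.

Let $\varphi\in\Phi_K$. Then $|\varphi(w)-w|\leq3K$ for $\Re w>1/t$, and consequently $|\varphi'-1|\leq3Kt$ on $\Omega$. Write
\[T_\varphi G_1-G_1=(\varphi'-1)(G_1\circ\varphi)+(G_1\circ\varphi-G_1).\]
All points of the segment from $w$ to $\varphi(w)$ have real part at least $\Re w$. Therefore
\begin{equation}\label{near}
\|T_\varphi G_1-G_1\|\leq3Kt\|G_1\|+3K\|G_1'\|\leq\tfrac14\|G\|.
\end{equation}

Now take any $G\in F+\mathcal N$. The hypothesis implies $\int_\Phi T_\varphi G\,dP\in\mathcal N$. It follows that
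\[G^+=\int_{\Phi_K}(G_1-T_\varphi G_1)\,dP+\int_{\Phi\setminus\Phi_K}(G-T_\varphi G)\,dP\]
also lies in $F+\mathcal N$. By \eqref{choice} and \eqref{near}, $\|G^+\|\leq\|G\|/2$. Iterating, we find elements of $F+\mathcal N$ of arbitrarily small norm. Thus $\int\psi g\,ds=\langle F,g\rangle=0$ for every $g$ supported in $(0,t)$, as required.
\end{proof}

\begin{thm}\label{injective}
For every $y>0$, the map $\Lambda_y$ is injective.
\end{thm}

\begin{proof}
Suppose $\Lambda_y(\rho_0)=\Lambda_y(\rho_1)$. By Proposition \ref{linear} and Lemma \ref{inversion}, $\psi_{\rho_0}=\psi_{\rho_1}$ on an interval $[0,t]$. These functions are analytic on $(0,\infty)$, so they agree everywhere. Since $\psi_\rho'$ is the Laplace transform of $(1+\xi)\rho$, we conclude that $\rho_0=\rho_1$.
\end{proof}

\section{Transfer principle and bijection with infinitely divisible laws}
To deduce convergence of the characteristics from Theorem \ref{injective}, we must know that they are relatively compact. This rests on the following lemma, which is used again in Section 7.

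\begin{lem}\label{bounded}
Suppose that the entries of $A_N$ have symmetric laws and form an infinitesimal array, and that $\max_i\sum_j\E[1\wedge a_{ij}^2]$ is bounded.
\begin{enumerate}[\quad(1)]
\item If $\bar\mu_{A_N}(|x|>M)\to0$ for some $M$, then $n^{-1}\sum_{i,j}\PP(|a_{ij}|>\delta)\to0$ for every $\delta>0$.
\item If $\bar\mu_{A_N}\Rightarrow\delta_0$, then $n^{-1}\sum_{i,j}\E[1\wedge a_{ij}^2]\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B_N$ retain the entries with $|a_{ij}|>\delta$. Its nonzero entries form a random graph with independent edges. The edge probabilities $p_{ij}$ tend to zero uniformly, and the sums $d_i=\sum_jp_{ij}$ are bounded by a constant $C$. Fix $k\geq2$ with $\delta\sqrt k>M$. The probability that the component of $i$ is a star without loops, with center $i$ and $k$ leaves, is at least
\[\big(d_i^k/k!-o(1)\big)e^{-2(k+1)C},\]
uniformly in $i$. Each such component gives $B_N$ an eigenvalue larger than $M$. By Lemma \ref{thin}, $n^{-1}\sum_id_i^k\to0$, and (1) follows.

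For (2), let $B_N$ retain instead the entries with $|a_{ij}|\leq1$. Then $\bar\mu_{B_N}\Rightarrow\delta_0$ by Lemma \ref{thin}. Its fourth moments are bounded by Lemma \ref{moments}, so its second moment $n^{-1}\sum\E b_{ij}^2$ tends to zero. Combine this with (1) for $\delta=1$.
\end{proof}

\begin{prop}\label{equiv}
Let $\{A_N\}$ satisfy {\normalfont Condition \ref{models}}. Then $\bar\mu_{A_N}$ converges weakly to a probability measure if and only if $\rho_N$ converges in $\M$.
\end{prop}

\begin{proof}
Sufficiency is Theorem \ref{direct}. Suppose that $\bar\mu_{A_N}\Rightarrow\mu$. We show that tightness of $\{\bar\mu_{A_N}\}$ already makes $\{\rho_N\}$ relatively compact.

Assume first that the entries have symmetric laws, and that \eqref{compact} fails. For fixed $N$, the function $K\mapsto e_K(\rho_N)$ is continuous and decreases to zero. So there are $\epsilon>0$ and, along a subsequence, numbers $K_N\to\infty$ with $e_{K_N}(\rho_N)=\epsilon$. For $B_N=A_N/\sqrt{K_N}$, each sum $\sum_j\E[1\wedge b_{ij}^2]$ equals $\epsilon$ or $\epsilon p/N$. The entries of $B_N$ are infinitesimal: this is assumed in type (III), and in the other types each term of the sum is at most $\epsilon/N$. Tightness gives $\bar\mu_{B_N}\Rightarrow\delta_0$, contradicting Lemma \ref{bounded}(2).

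For general entries in types (I) and (II), apply this to $A_N-A_N'$, where $A_N'$ is an independent copy. Its mean spectral laws are tight by \eqref{weyl}. Hence $\{N\rho[x_N-x_N']\}$ is relatively compact, and so is $\{\rho_N\}$ by Lemma \ref{center}.

Every limit point $\rho$ of $\{\rho_N\}$ satisfies $\Lambda_y(\rho)=\mu$ by Theorem \ref{direct}. There is only one such $\rho$ by Theorem \ref{injective}.
\end{proof}

We can now answer the question posed in \eqref{question}.

\begin{thm}\label{main}
Let $\{\nu_N\}$ be arbitrary probability measures on $\R$ and let $p/N\to y\in(0,\infty)$. Let $W_N$, $X_N$ and $\rho_N$ be as in {\normalfont Condition \ref{models}}, with entries of law $\nu_N$. The following statements are equivalent.
\begin{enumerate}[\quad(1)]
\item $\mu_{W_N}$ converges weakly to a probability measure, almost surely, in probability or in the mean.
\item $\mu_{X_NX_N^T}$ converges weakly to a probability measure, in any of these senses.
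\item $(\nu_N*\check\nu_N)^{*N}$ converges weakly to a probability measure.
\item $(\nu_N*\check\nu_N)^{\boxplus N}$ converges weakly to a probability measure.
\item $\rho_N$ converges to some $\rho\in\M$.
\end{enumerate}
In this case the limits in {\normalfont(1)} and {\normalfont(3)} are $\Lambda_1(\rho)$ and $\nu_{2\rho}$, and each of the limits in {\normalfont(1)--(3)} determines $\rho$.
\end{thm}

\begin{proof}
Proposition \ref{equiv} gives the equivalence of (1), (2) and (5). The equivalence of (3) and (4) is the theorem of Bercovici and Pata \cite[Theorem 6.3]{BP}, according to which $\mu_N^{*N}$ converges if and only if $\mu_N^{\boxplus N}$ does, for any probability measures $\mu_N$ on $\R$.

Assume (5). Since $e_K(N\rho[x_N-x_N'])\leq4e_K(\rho_N)$, Lemma \ref{center} applies and gives $|\widehat{\nu_N}|^{2N}\to\widehat{\nu_{2\rho}}$. This is (3).

Assume (3). Then $|\widehat{\nu_N}|^2\to1$ near the origin, so $\nu_N*\check\nu_N\Rightarrow\delta_0$. By Proposition \ref{classical} the measures $N\rho[x_N-x_N']$ converge. By Lemma \ref{center}, $\{\rho_N\}$ is relatively compact, and for each limit point $\rho$ the limit in (3) equals $\nu_{2\rho}$. Thus (5) holds. The last assertion follows from Theorem \ref{injective} and Proposition \ref{classical}.
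\end{proof}

For entries that are not identically distributed, Propositions \ref{classical} and \ref{equiv} immediately give the following.

\begin{thm}\label{nonidentical}
Let $\{A_N\}$ be of type {\normalfont(III)}. Then $\mu_{A_N}$ converges weakly to a probability measure if and only if $\sum_ja_{1j}$ converges in law. The limits are $\Lambda_1(\rho)$ and $\nu_\rho$ for the same $\rho\in\M$.
\end{thm}

The analogue of the Bercovici-Pata bijection reads as follows.

\begin{cor}
The set of all limits of sequences \eqref{question} is weakly closed in the space of probability measures on $\R$. The map $\nu_\rho\mapsto\Lambda_1(\rho)$ is a homeomorphism from the symmetric infinitely divisible laws onto this set.
\end{cor}

\begin{proof}
The map is a continuous bijection by Theorems \ref{direct}, \ref{injective} and \ref{main}. Suppose that $\Lambda_1(\rho^k)$ converges to a probability measure. Choose $N_k$ as at the end of the proof of Theorem \ref{direct}. Proposition \ref{equiv}, applied along $\{N_k\}$, shows that $\rho^k$ converges in $\M$. This proves both closedness and continuity of the inverse.
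\end{proof}

In the plane, the principle can be joined to that of \cite{HHW}.

\begin{cor}
Let $\nu_N$ be probability measures on $\R^2$. Let $W_N^{(1)}$ and $W_N^{(2)}$ be symmetric $N\times N$ matrices whose pairs of corresponding entries, on and above the diagonal, are independent with law $\nu_N$. The following statements are equivalent.
\begin{enumerate}[\quad(1)]
\item For every $(s,t)\in\R^2$, the eigenvalue distribution of $sW_N^{(1)}+tW_N^{(2)}$ converges weakly to a probability measure.
\item The classical powers $(\nu_N*\check\nu_N)^{*N}$ converge weakly to a probability measure.
\item The bi-free powers $(\nu_N*\check\nu_N)^{\boxplus\boxplus N}$ converge weakly to a probability measure.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{main}, (1) says that every one-dimensional projection of the measures in (2) converges. This implies tightness and convergence of the characteristic functions, so it is equivalent to (2). The equivalence of (2) and (3) holds for any sequence of planar laws by \cite[Theorem 5.6]{HHW}.
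\end{proof}

\section{Stable laws and domains of attraction}
We now fix the law of the entries and allow only a change of scale. That regular variation suffices for convergence is the theorem of \cite{BG} and \cite{BDG}. The next result shows that there are no other cases besides the normal one.

\begin{thm}
Let $W_N$ and $X_N$ have entries distributed as a fixed nonconstant real variable $x$, and let $p/N\to y\in(0,\infty)$. The following statements are equivalent.
\begin{enumerate}[\quad(1)]
\item For some $b_N>0$, the eigenvalue distribution of $W_N/b_N$ converges weakly to a probability measure other than $\delta_0$.
\item For some $b_N>0$, the same is true of $X_NX_N^T/b_N^2$.
\item Either $\PP(|x|>t)$ is regularly varying of index $-\alpha$ with $0<\alpha<2$, or $\E[x^2;|x|\leq t]$ is slowly varying.
\end{enumerate}
In the first case of {\normalfont(3)} the limits are those of {\normalfont Example \ref{examples}(2)} with index $\alpha$. A semicircle law in {\normalfont(1)}, or a Marchenko-Pastur law in {\normalfont(2)}, occurs exactly in the second case.
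\end{thm}

\begin{proof}
By Theorem \ref{main}, each of (1) and (2) holds if and only if $b_N^{-1}\sum_{j\leq N}(x_j-x_j')$ converges to a law $\nu_{2\rho}$ with $\rho\neq0$, where the $x_j,x_j'$ are independent copies of $x$. We use three facts from \cite[\S\S33--35]{GK}. Such a limit is stable. A symmetric variable is attracted to a stable law of index $\alpha<2$ if and only if its tail is regularly varying of index $-\alpha$. A nonconstant variable is attracted to the normal law if and only if its truncated second moment is slowly varying.

It remains to pass from $x-x'$ to $x$. For $a>0$ and $0<\epsilon<1$,
\[2\PP(|x|>t+a)\,\PP(|x|\leq a)\leq\PP(|x-x'|>t)\leq2\PP(|x|>(1-\epsilon)t)+\PP(|x|>\epsilon t)^2.\]
If either tail is regularly varying, these inequalities give $\PP(|x-x'|>t)\sim2\PP(|x|>t)$. This settles $\alpha<2$.

If $x$ is attracted to the normal law, then clearly so is $x-x'$. Conversely, suppose $\rho=\sigma^2\delta_0$, and let $z_N=x/b_N-c_N$, where $c_N$ is a center of $x/b_N$. Then $N\rho[z_N]\Rightarrow\sigma^2\delta_0$, so \eqref{charf} gives $N(1-\E e^{iuz_N})\to\sigma^2u^2/2$. Thus $x$ is attracted to the normal law. The assertions about the limits follow from Example \ref{examples} and Theorem \ref{injective}.
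\end{proof}

\section{The semicircle law for general arrays}
When the rows have different characteristics, the spectrum does not determine them in general. The semicircle law is an exception. The conditions below are the classical conditions for normal convergence of the row sums, averaged over the rows. Their sufficiency is essentially contained in \cite{GNT} and \cite{Chin}. The point is that they are necessary with no prior assumption on moments, variances or large entries.

\begin{thm}
Let $A_N$ have size $N$, and suppose that its entries have symmetric laws and form an infinitesimal array. The following statements are equivalent.
\begin{enumerate}[\quad(1)]
\item $\mu_{A_N}$ converges weakly to the semicircle law of variance one.
\item There are sets $I_N\subset\{1,\dots,N\}$ with $|I_N|/N\to1$ such that
\begin{gather}
\frac1N\sum_{i,j\in I_N}\PP(|a_{ij}|>\delta)\to0\quad\text{for every }\delta>0,\label{sc1}\\
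\frac1N\sum_{i\in I_N}\Big|\sum_{j\in I_N}\E[1\wedge a_{ij}^2]-1\Big|\to0.\label{sc2}
\end{gather}
\end{enumerate}
\end{thm}

\begin{proof}
We use one construction in both directions. Given sets $I_N$ satisfying \eqref{sc1}, choose $\delta_N\to0$ so slowly that \eqref{sc1} holds with $\delta_N$ in place of $\delta$. Let $B_N$ retain the entries with $i,j\in I_N$ and $|a_{ij}|\leq\delta_N$, and put $r_i=\sum_j\E b_{ij}^2$. Then
\begin{equation}\label{sc3}
\E\operatorname{rank}(A_N-B_N)\leq2(N-|I_N|)+o(N),
\end{equation}
and the left side of \eqref{sc2} equals $N^{-1}\sum_{i\in I_N}|r_i-1|+o(1)$.

Assume (2), so that $\sum_i|r_i-1|=o(N)$. There are $o(N)$ indices with $r_i>2$, and the sum of $r_i$ over them is $o(N)$. After deleting their rows and columns we may also assume $r_i\leq2$. In \eqref{trees}, a walk with some $l_e\geq2$ contributes $O(\delta_N^2)$. For the other walks, summation over a leaf attached to a vertex labeled $i$ gives the factor $r_i$. It can be replaced by $1$ at a cost $O(N^{-1}\sum|r_i-1|)$. Removing leaves one at a time, we see that each of these walks contributes $1+o(1)$. They are counted by the Catalan numbers, and (1) follows from \eqref{rank} and \eqref{sc3}.

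Assume (1). We first remove the rows that are too heavy. For $K\geq1$ put $v_{ij}=\E[1\wedge(a_{ij}^2/K)]$. Choose $\theta_{ij}=\theta_{ji}\in[0,1]$ to maximize $\sum\theta_{ij}$ subject to
\[\sum_j\theta_{ij}v_{ij}\leq1\qquad\text{for every }i,\]
and let $J_{N,K}$ be the set of indices where equality holds. By maximality, $\theta_{ij}=1$ whenever $i,j\notin J_{N,K}$. Hence
\begin{equation}\label{sc4}
\sum_{j\notin J_{N,K}}\E[1\wedge a_{ij}^2]\leq K,\qquad i\notin J_{N,K}.
\end{equation}
We claim that $\limsup_N|J_{N,K}|/N\to0$ as $K\to\infty$. Otherwise $|J_{N,K_N}|\geq\epsilon N$ along a subsequence, for some $\epsilon>0$ and $K_N\to\infty$. Retain each entry independently with probability $\theta_{ij}$ and divide the matrix by $\sqrt{K_N}$. The resulting mean spectral law tends to $\delta_0$ by Lemma \ref{thin}. Lemma \ref{bounded}(2) then gives $N^{-1}\sum\theta_{ij}v_{ij}\to0$, whereas this quantity is at least $\epsilon$. The claim follows.

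Now fix $\epsilon>0$. Choose $K$ with $|J_{N,K}|\leq\epsilon N$ for large $N$, and let $I_N$ be the complement of $J_{N,K}$. The matrix that retains the entries in $I_N\times I_N$ is a thinning of $A_N$. By Lemma \ref{thin}, \eqref{sc4} and Lemma \ref{bounded}(1), condition \eqref{sc1} holds.

The associated matrix $B_N$ is also a thinning of $A_N$, so every limit point of $\bar\mu_{B_N}$ is supported in $[-2,2]$. By \eqref{sc3}, its distribution function is within $2\epsilon$ of that of the semicircle law. Its second and fourth moments are therefore $1+O(\epsilon)$ and $2+O(\epsilon)$, with absolute constants. On the other hand, Lemma \ref{moments} shows that all moments of $\bar\mu_{B_N}$ are bounded, and that the second and fourth are $N^{-1}\sum r_i$ and $2N^{-1}\sum r_i^2+o(1)$. Consequently,
\[\limsup_{N\to\infty}\frac1N\sum_i(r_i-1)^2=O(\epsilon).\]
So the upper limit of the left side of \eqref{sc2} is $O(\sqrt\epsilon)$. Letting $\epsilon$ tend to zero slowly with $N$ yields (2).
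\end{proof}

\begin{remark}
The sets $I_N$ cannot be omitted, because $o(N)$ rows may be changed arbitrarily without affecting the limit. Infinitesimality is needed as well, as a diagonal matrix with semicircular entries shows.
\end{remark}

\end{document}
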